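\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\ran}{{\rm ran}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Hull}{{\rm Hull}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\GMP}{{\rm GMP}}
\newcommand{\force}{\Vdash}
\newcommand{\restr}{\upharpoonright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Tree Properties at Weakly Inaccessible Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weakly inaccessible cardinal with the tree property is weakly Mahlo, provided that the covering numbers below it are small. In particular, Shelah's Strong Hypothesis implies that the first weakly inaccessible cardinal carries an Aronszajn tree. For the guessing model property we obtain the same conclusion in ZFC, and we show that it is optimal.
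\end{abstract}

\maketitle

{\bf Key Words:} tree property, weakly inaccessible cardinals, guessing models, pcf theory.

{\bf Mathematical Subject Classification:} 03E05, 03E04, 03E55.

\section{Introduction}

A strongly inaccessible cardinal with the tree property is weakly compact, hence Mahlo. Todor\v{c}evi\'c refined this by showing that a strongly inaccessible cardinal is Mahlo exactly when it carries no special Aronszajn tree \cite[Theorem 6.1.4]{Todorcevic}. His tree is built from a sequence of clubs, and its levels are small because every ordinal below the cardinal has few subsets.

That argument is not available for a weakly inaccessible cardinal, which may well be the continuum. Building on Mitchell \cite{Mitchell}, Boos \cite{Boos} showed that the least weakly Mahlo cardinal can have the tree property. Whether one can go lower has remained unknown. Gitik, Hayut and Karagila \cite{GHK} record as open the question of whether the tree property can hold at a weakly inaccessible cardinal that is not weakly Mahlo. The first weakly inaccessible cardinal is the main instance. It must be dealt with in any model that has such a cardinal and in which all regular cardinals above $\aleph_1$ have the tree property.

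In this paper we show that the size of power sets plays no role in this question: only covering numbers matter. We call a weakly inaccessible $\kappa$ \emph{tame} if there are unboundedly many regular $\rho<\kappa$ such that $\cf([\gamma]^{\leq\rho},\subseteq)<\kappa$ for all $\gamma<\kappa$. We prove the following.
\begin{enumerate}
\item A tame weakly inaccessible cardinal with the tree property is weakly Mahlo. So the answer to the question is negative under Shelah's Strong Hypothesis, whatever the continuum function is.
\item In ZFC, a weakly inaccessible cardinal with the guessing model property of Viale and Weiss \cite{VialeWeiss} is tame, hence weakly Mahlo.
\item Relative to a supercompact cardinal, the least weakly Mahlo cardinal can have the guessing model property.
\end{enumerate}
Thus (2) and (3) settle the question for the guessing model property. For the ordinary tree property our answer falls short of a theorem of ZFC, since we are not able to remove tameness from (1). What (1) gives outright is that a counterexample $\kappa$ must be a limit of singular cardinals that each have a covering number at least $\kappa$.

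The main tool is a theorem that counts the initial segments of elementary submodels. It is a variant of Shelah's construction of small stationary sets \cite[\S 2]{Shelah}, and it rests on his analysis of characteristic functions. We need one family that is small below all ordinals at once, so we give a full proof. In (2) we use Krueger's theorem that guessing models cover countable sets \cite{KruegerSCH}. That theorem, and its extension by Lambie-Hanson and Stejskalov\'a \cite{LHS}, were used to control cardinal arithmetic \emph{above} a cardinal with the guessing model property; here we need control \emph{below} it. The forcing for (3) follows the ideas of Mitchell and Boos.

The paper is organized as follows. In \S\ref{prelim} we collect the facts that we use, and in \S\ref{props} we define the properties involved. The Counting Theorem is proved in \S\ref{counting}. Statements (1), (2) and (3) are proved in \S\ref{main}, \S\ref{guessing} and \S\ref{forcing} respectively.

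\section{Preliminaries and Notation}\label{prelim}

Until the end of \S\ref{guessing}, $\kappa$ is a weakly inaccessible cardinal, that is, an uncountable regular limit cardinal. It is \emph{weakly Mahlo} if the regular cardinals are stationary in $\kappa$.

For an ordinal $\gamma$ and an infinite cardinal $\rho$ we write
$$c(\gamma,\rho):=\cf([\gamma]^{\leq\rho},\subseteq).$$
This number depends only on $|\gamma|$ and $\rho$, it is monotone in $\gamma$, and it is at least $|\gamma|$ when $|\gamma|>\rho$. If $a$ is a set of at most $\rho$ regular cardinals in the interval $(\rho,\gamma]$, then
\begin{equation}\label{prod}
\textstyle\cf(\prod a)\leq c(\gamma,\rho),
\end{equation}
where $\prod a$ is ordered pointwise. Indeed, if $z\in[\gamma]^{\leq\rho}$ covers the range of $g\in\prod a$, then $\lambda\mapsto\sup(z\cap\lambda)$ belongs to $\prod a$ and bounds $g$.

We fix $\chi:=(2^\kappa)^+$ and a structure $\mathfrak A:=(H(\chi),\in,<^*,\kappa)$, where $<^*$ is a well-ordering. Skolem hulls are taken in $\mathfrak A$. For $N\prec\mathfrak A$ we let $\Ch_N(\lambda):=\sup(N\cap\lambda)$.

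\begin{definition}
Let $\rho<\kappa$ be regular and uncountable. A \emph{$\rho$-chain} is a continuous increasing sequence $\langle N_i;\ i<\rho^+\rangle$ of elementary submodels of $\mathfrak A$ of size $\rho$, such that $\rho+1\subseteq N_0$ and $N_i\in N_{i+1}$ for all $i$.
\end{definition}

Every set of at most $\rho$ elements of $H(\chi)$ is contained in the first model of a $\rho$-chain. The ordinals $N_i\cap\rho^+$ form a continuous increasing sequence, so the union of a $\rho$-chain contains $\rho^++1$.

\begin{remark}\label{clubs}
Let $\gamma\in N_k$ be an ordinal of cofinality greater than $\rho$. Then $\sup(N_j\cap\gamma)\in N_{j+1}\cap\gamma$ for $j\geq k$, so these suprema form a continuous and strictly increasing sequence. Hence, if $i>k$ has cofinality $\rho$, then $\sup(N_i\cap\gamma)$ has cofinality $\rho$ and $N_i$ contains a club subset of it.
\end{remark}

\begin{lemma}[Shelah]\label{pcf}
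Let $a$ be a set of at most $\rho$ regular cardinals in $(\rho^+,\kappa)$. Let $K(a,\rho)$ be the set of all functions $\Ch_N\restr a$, where $N$ is the union of a $\rho$-chain and $a\in N$. Then $|K(a,\rho)|\leq\cf(\prod a)$.
\end{lemma}

For a proof see \cite[\S 5]{AbrahamMagidor}. In the terminology used there, $N$ is $\rho^+$-presentable and $|a|<\rho^+<\min a$. So $\Ch_N\restr a$ is the pointwise maximum of finitely many functions from the $<^*$-least system of minimally obedient universal sequences for $a$. There are at most $\max\pcf(a)=\cf(\prod a)$ such maxima.

The next lemma is standard.

\begin{lemma}[Comparison Lemma]\label{comparison}
Let $N,N'\prec\mathfrak A$, let $P:=N\cap N'$ and let $\beta<\kappa$. Assume that:
\begin{enumerate}
\item for every $x\in(N\cup N')\cap\beta$, the set $P$ meets the interval $[x,\beta]$;
\item for every regular $\lambda\leq\beta$ in $P$, the set $P\cap\lambda$ is cofinal in $(N\cup N')\cap\lambda$.
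\end{enumerate}
Then $N\cap\beta=N'\cap\beta$.
\end{lemma}

\begin{proof}
Otherwise let $x<\beta$ be the least ordinal that belongs to exactly one of the models, say to $N$. Let $\lambda$ be the least ordinal of $P$ above $x$. By (1) we have $\lambda\leq\beta$, and $P$ does not meet $[x,\lambda)$. Since $P\prec\mathfrak A$, the ordinal $\lambda$ is a limit, and by (2) it is singular. Then $\cf(\lambda)\in P\cap\lambda$, so $\cf(\lambda)<x$.

Take a cofinal map $f:\cf(\lambda)\to\lambda$ in $P$ and the least $i$ with $f(i)\geq x$. We have $i\in N\cap x=N'\cap x$. Hence $f(i)\in P\cap[x,\lambda)$, a contradiction.
\end{proof}

\section{Tameness and the Guessing Model Property}\label{props}

A \emph{$\kappa$-Aronszajn tree} is a tree of height $\kappa$ with levels of size less than $\kappa$ and no cofinal branch. We say that $\kappa$ has the \emph{tree property} if there is no such tree.

\begin{definition}
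A regular uncountable $\rho<\kappa$ is \emph{tame for $\kappa$} if $c(\gamma,\rho)<\kappa$ for all $\gamma<\kappa$. We say that $\kappa$ is \emph{tame} if unboundedly many $\rho<\kappa$ are tame for $\kappa$.
\end{definition}

\begin{remark}\label{examples}
Each of the following implies that $\kappa$ is tame.
\begin{enumerate}
\item Shelah's Strong Hypothesis holds, namely ${\rm pp}(\mu)=\mu^+$ for every singular $\mu$. Indeed, it implies $c(\gamma,\rho)\leq|\gamma|^+$ whenever $|\gamma|>\rho$ \cite[Theorem 6.3]{Shelah}.
\item There is an inner model $W$ in which $\kappa$ is strongly inaccessible and such that, for unboundedly many regular $\rho<\kappa$, every set of $\rho$ ordinals is covered by a set in $W$ of size $\rho$. Here $c(\gamma,\rho)\leq|\mathcal P(\gamma)^W|$.
\end{enumerate}
\end{remark}

\begin{definition}[Viale and Weiss]
Let $M\prec H(\Theta)$, let $z\in M$ and let $x\subseteq z$.
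\begin{enumerate}
\item $x$ is \emph{$M$-approximated} if $x\cap b\in M$ for every countable $b\in M$;
\item $x$ is \emph{$M$-guessed} if $x\cap M=e\cap M$ for some $e\in M$;
\item $M$ is a \emph{guessing model} if every $M$-approximated subset of an element of $M$ is $M$-guessed;
\item $\GMP(\kappa)$ holds if, for all large enough regular $\Theta$, there are stationarily many guessing models $M\prec H(\Theta)$ with $|M|<\kappa$ and $M\cap\kappa\in\kappa$.
\end{enumerate}
\end{definition}

The guessing model property $\GMP(\kappa)$ is equivalent to the principle ${\rm ISP}(\kappa)$. It implies the super tree property at $\kappa$, and in particular the tree property (see \cite{VialeWeiss} and \cite{Weiss}).

\section{The Counting Theorem}\label{counting}

\begin{theorem}[Counting Theorem]\label{count}
Let $\rho<\kappa$ be regular and uncountable. There is a family $\mathcal Y_\rho$, cofinal in $[\kappa]^{\leq\rho}$, such that for every $\xi<\kappa$,
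$$|\{Y\cap\xi;\ Y\in\mathcal Y_\rho\}|\leq c(\max(\xi,\rho^+),\rho).$$
\end{theorem}

\begin{proof}
For every limit $\beta<\kappa$, fix a continuous increasing cofinal map $e_\beta:\cf(\beta)\to\beta$. For every $\beta<\kappa$, let $\mathcal C_\beta$ be the $<^*$-least cofinal subfamily of $[\beta+1]^{\leq\rho}$ of minimal size. For a set $z$ of ordinals, let $a_z$ be the set of regular cardinals in $z$ that are greater than $\rho^+$.

Let $\langle N_i;\ i<\rho^+\rangle$ be a $\rho$-chain with union $N$. By Remark \ref{clubs}, if $\lambda\in a_{N\cap\kappa}$ then $\Ch_N(\lambda)$ has cofinality $\rho^+$. We say that $i<\rho^+$ is \emph{good} for the chain if $\cf(i)=\rho$, $N_i\cap\rho^+=i$, and
\begin{equation}\label{good}
\Ch_{N_i}(\lambda)=e_{\Ch_N(\lambda)}(i)\quad\textrm{for all }\lambda\in a_{N_i\cap\kappa}.
\end{equation}

\begin{claim}
Every $\rho$-chain has a good index.
\end{claim}

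\begin{proof}
Fix $\lambda\in a_{N\cap\kappa}$. On a final segment of $\rho^+$, the maps $i\mapsto\Ch_{N_i}(\lambda)$ and $e_{\Ch_N(\lambda)}$ are continuous, increasing and cofinal in the same ordinal. So they agree on a club $E_\lambda\subseteq\rho^+$. Let
$$E^j:=\bigcap\{E_\lambda;\ \lambda\in a_{N_j\cap\kappa}\}.$$
This is a club, because $|N_j|=\rho$. By continuity of the chain, every limit $i$ in the diagonal intersection of the $E^j$ satisfies (\ref{good}). Moreover $N_i\cap\rho^+=i$ on a club, and every club in $\rho^+$ has points of cofinality $\rho$.
\end{proof}

Let $\mathcal Y_\rho$ consist of all sets $N_i\cap\kappa$, where $i$ is good for a $\rho$-chain $\langle N_j;\ j<\rho^+\rangle$. By the claim, $\mathcal Y_\rho$ is cofinal in $[\kappa]^{\leq\rho}$.

Fix $\xi<\kappa$. Given a chain and a good index $i$, we define a code for $N_i\cap\xi$. Note that $\xi$ need not belong to any model of the chain. Let $\beta\leq\xi$ be the least ordinal such that $N_i\cap\beta=N_i\cap\xi$.

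\begin{claim}\label{top}
We have $\beta\in N_{i+1}$. If $\beta\notin N_i$, then $\cf(\beta)=\rho$ and $N_i$ contains a club subset of $\beta$.
\end{claim}

\begin{proof}
Assume that $\beta\notin N_i$. Then $\beta$ is a limit ordinal and $N_i\cap\beta$ is cofinal in it. Let $\gamma\leq\kappa$ be the least ordinal of $N_i$ above $\beta$. As $N_i\cap\gamma$ is bounded by $\beta$ and $\rho+1\subseteq N_i$, the ordinal $\gamma$ is a limit of cofinality greater than $\rho$. Finally $\beta=\sup(N_i\cap\gamma)\in N_{i+1}$, and Remark \ref{clubs} applies.
\end{proof}

It follows that $\mathcal C_\beta$ and $N_i\cap(\beta+1)$ belong to $N_{i+1}$. So we can choose $z\in\mathcal C_\beta\cap N_{i+1}$ that covers $N_i\cap(\beta+1)$. The \emph{code} is the tuple
$$(i,\ \beta,\ t,\ z,\ \Ch_N\restr a_z),$$
where $t$ is the truth value of ``$\beta\in N_i$''. Since $a_z\in N$, the last entry lies in $K(a_z,\rho)$.

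Let $\nu:=c(\max(\xi,\rho^+),\rho)$. There are at most $\nu$ possibilities for $(i,\beta,t,z)$. For each of them there are at most $\nu$ possibilities for the last entry, by Lemma \ref{pcf} and (\ref{prod}). So the next claim finishes the proof.

\begin{claim}
If two chains $\langle N_j;\ j<\rho^+\rangle$ and $\langle N'_j;\ j<\rho^+\rangle$ give the same code, then $N_i\cap\xi=N'_i\cap\xi$.
\end{claim}

\begin{proof}
We check the hypotheses of the Comparison Lemma for $N_i$, $N_i'$ and $\beta$. Let $P:=N_i\cap N'_i$. If $t$ is true, then $\beta\in P$. Otherwise, by Claim \ref{top}, $\beta$ has uncountable cofinality and both models contain a club subset of it, so $P\cap\beta$ is cofinal in $\beta$. This gives (1).

Let $\lambda\leq\beta$ be a regular cardinal in $P$. If $\lambda\leq\rho^+$, then $N_i\cap\lambda=N'_i\cap\lambda$, because both models meet $\rho^+$ in $i$. If $\lambda>\rho^+$, then $\lambda\in a_z$, so the unions of the two chains have the same supremum below $\lambda$. By (\ref{good}), $\Ch_{N_i}(\lambda)=\Ch_{N'_i}(\lambda)$. By Remark \ref{clubs}, this ordinal has uncountable cofinality and both models contain a club subset of it. This gives (2).
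\end{proof}

This completes the proof of the theorem.
\end{proof}

\section{The Main Theorem}\label{main}

\begin{theorem}\label{maintheorem}
Assume that $\kappa$ is weakly inaccessible, tame and not weakly Mahlo. Then there is a $\kappa$-Aronszajn tree.
\end{theorem}

The proof consists of two parts:
\begin{enumerate}
\item there are a club $C\subseteq\kappa$ of limit ordinals and clubs $c_\delta\subseteq\delta$, for $\delta\in C$, such that $\otp(c_\delta)<\min(c_\delta)$ and
$$|\{c_\delta\cap\xi;\ \delta\in C\}|<\kappa\quad\textrm{for every }\xi<\kappa;$$
\item such a sequence yields a $\kappa$-Aronszajn tree.
\end{enumerate}
The second part is Todor\v{c}evi\'c's argument with minimal walks \cite{Todorcevic}, which we include for completeness.

\subsection*{Proof of (1)}

For $\theta<\kappa$, let $\rho(\theta)$ be the least $\rho\geq\theta$ that is tame for $\kappa$. Since $\kappa$ is a regular limit cardinal and is not weakly Mahlo, there is a club $C$ of singular limit ordinals that are closed under the map $\theta\mapsto\rho(\theta)^+$.

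Let $\delta\in C$ and put $\rho_\delta:=\rho(\cf(\delta))$. Then $\cf(\delta)\leq\rho_\delta<\rho_\delta^+<\delta$. By the Counting Theorem, some $Y_\delta\in\mathcal Y_{\rho_\delta}$ contains a cofinal subset of $\delta$. Let $c_\delta$ be the closure in $\delta$ of $Y_\delta\cap[\rho_\delta^+,\delta)$. It is a club in $\delta$, and $\otp(c_\delta)<\rho_\delta^+\leq\min(c_\delta)$.

Fix $\xi<\kappa$. There are fewer than $\kappa$ ordinals $\delta\leq\xi$, so consider $\delta>\xi$. If $\rho_\delta^+\geq\xi$, then $c_\delta\cap\xi$ is empty. Otherwise $c_\delta\cap\xi$ is determined by $\rho_\delta$ and $Y_\delta\cap\xi$, so the number of possibilities is at most
$$\sum\{c(\xi,\rho);\ \rho^+<\xi\textrm{ and $\rho$ is tame for }\kappa\}.$$
This is less than $\kappa$, because $\kappa$ is regular. This completes the proof of (1).

\subsection*{Proof of (2)}

We extend the sequence to all of $\kappa$. Let $c_{\alpha+1}:=\{\alpha\}$. For a limit $\alpha\notin C$, let $c_\alpha$ be the set of ordinals in $\alpha$ that lie above every element of $C\cap\alpha$. For each $\xi$ there are still fewer than $\kappa$ sets of the form $c_\alpha\cap\xi$.

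For $\xi\leq\beta<\kappa$, the \emph{walk} from $\beta$ to $\xi$ is the sequence $\beta=\beta_0>\dots>\beta_n=\xi$ given by $\beta_{k+1}:=\min(c_{\beta_k}\setminus\xi)$. Put
$$w_\beta(\xi):=\langle\otp(c_{\beta_k}\cap\xi);\ k<n\rangle,\qquad T:=\{w_\beta\restr\alpha;\ \alpha\leq\beta<\kappa\},$$
and order $T$ by inclusion.

\begin{claim}
The levels of $T$ have size less than $\kappa$.
\end{claim}

\begin{proof}
Let $\beta_0,\dots,\beta_n$ be the walk from $\beta$ to $\alpha$, and let $\xi<\alpha$. The walk from $\beta$ to $\xi$ follows it up to the first $\beta_k$ such that $c_{\beta_k}$ meets $[\xi,\alpha)$; if there is none with $k<n$, then $k=n$. The next point is $\min(c_{\beta_k}\setminus\xi)<\alpha$. Hence $w_\beta\restr\alpha$ is determined by $\alpha$ and the finite sequence $\langle c_{\beta_k}\cap\alpha;\ k<n\rangle$.
\end{proof}

\begin{claim}
$T$ has no cofinal branch.
\end{claim}

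\begin{proof}
Suppose that $b$ is a function on $\kappa$ whose proper initial segments are all in $T$. For $\alpha\in C$, choose $\beta\geq\alpha$ with $b\restr\alpha=w_\beta\restr\alpha$, and let $\beta_0,\dots,\beta_n$ be the walk from $\beta$ to $\alpha$. Let $k_\alpha\leq n$ be least such that $c_\delta\cap\alpha$ is cofinal in $\alpha$, where $\delta:=\beta_{k_\alpha}$.

Since $\alpha\in C$, the definition of the sequence outside $C$ shows that $\delta\in C$. Therefore $\tau_\alpha:=\otp(c_\delta\cap\alpha)$ is a limit ordinal, and $\tau_\alpha<\min(c_\delta)<\alpha$. By the minimality of $k_\alpha$ there is $\gamma_\alpha<\alpha$ such that
$$b(\xi)(k_\alpha)=\otp(c_\delta\cap\xi)\quad\textrm{for all }\xi\in(\gamma_\alpha,\alpha).$$
So on this interval the map $\xi\mapsto b(\xi)(k_\alpha)$ is nondecreasing, stays below $\tau_\alpha$, and has supremum $\tau_\alpha$.

By the Pressing Down Lemma there are $\alpha<\alpha'$ in $C$ with the same triple $(k,\gamma,\tau)$. The map $\xi\mapsto b(\xi)(k)$ is nondecreasing on $(\gamma,\alpha')$ and has supremum $\tau$ on $(\gamma,\alpha)$. Hence $b(\alpha)(k)\geq\tau$. But it stays below $\tau$ on $(\gamma,\alpha')$, a contradiction.
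\end{proof}

This completes the proof of (2), and of Theorem \ref{maintheorem}.

\begin{remark}
The sequence in (1) is a weak square sequence on $\kappa$ in the sense of Krueger \cite{KruegerSquare}, who proved that such a sequence exists if and only if there is a special $\kappa$-Aronszajn tree. So the tree in Theorem \ref{maintheorem} can be taken to be special.
\end{remark}

\begin{coroll}
Assume Shelah's Strong Hypothesis. Then every weakly inaccessible cardinal with the tree property is weakly Mahlo. In particular, the first weakly inaccessible cardinal does not have the tree property.
\end{coroll}

\begin{proof}
Apply Theorem \ref{maintheorem} and Remark \ref{examples}(1).
\end{proof}

\begin{coroll}\label{wild}
Assume that $\kappa$ is weakly inaccessible, has the tree property and is not weakly Mahlo. Then for every large enough regular $\rho<\kappa$ there is a singular cardinal $\mu$ such that $\cf(\mu)\leq\rho<\mu<\kappa$ and $c(\mu,\rho)\geq\kappa$.
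\end{coroll}

\begin{proof}
By Theorem \ref{maintheorem}, no large enough $\rho$ is tame for $\kappa$. Let $\mu<\kappa$ be least with $c(\mu,\rho)\geq\kappa$. Then $\mu$ is a cardinal above $\rho$. If $\cf(\mu)>\rho$, then $c(\mu,\rho)\leq\sum_{\gamma<\mu}c(\gamma,\rho)<\kappa$, which is impossible.
\end{proof}

\section{Guessing Models Give Tameness}\label{guessing}

\begin{theorem}\label{gmp}
If $\kappa$ is weakly inaccessible and $\GMP(\kappa)$ holds, then $\kappa$ is tame and weakly Mahlo.
\end{theorem}

\begin{proof}
Since $\GMP(\kappa)$ implies the tree property, it is enough by Theorem \ref{maintheorem} to show that $\kappa$ is tame. Fix a large regular $\Theta$ and a guessing model $M\prec H(\Theta)$ with $\mathfrak A\in M$, $|M|<\kappa$ and $\delta:=M\cap\kappa\in\kappa$. Every element of $M$ of size less than $\kappa$ is a subset of $M$; in particular $\omega_1\subseteq M$. The first claim is due to Krueger \cite{KruegerSCH}.

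\begin{claim}\label{countable}
If $z\in M$ and $x\subseteq z\cap M$ is countable, then $x$ is covered by a countable set in $M$.
\end{claim}

\begin{proof}
We may assume that $x$ is the range of a function $s$ on $\omega$. Let $\hat x:=\{s\restr n;\ n<\omega\}$, a subset of $z^{<\omega}\cap M$. If a countable $b\in M$ has infinite intersection with $\hat x$, then $\bigcup\{\ran(t);\ t\in b\cap z^{<\omega}\}$ is as required.

Otherwise $\hat x$ is $M$-approximated, so $\hat x=e\cap M$ for some $e\in M$. Since $\omega_1\subseteq M$, the set $e$ is countable. But $e\cap\hat x$ is infinite, a contradiction.
\end{proof}

Thus $c(\gamma,\omega)\leq|M|<\kappa$ for all $\gamma<\delta$. By elementarity, $c(\gamma,\omega)<\kappa$ for all $\gamma<\kappa$. If $\sigma<\kappa$ is a cardinal of cofinality $\omega_1$ closed under $\gamma\mapsto c(\gamma,\omega)$, then $c(\sigma,\omega)=\sigma$, and hence $c(\sigma^+,\omega)=\sigma^+$. So the regular uncountable $\rho$ with $c(\rho,\omega)=\rho$ are unbounded in $\kappa$.

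Fix such a $\rho<\delta$, and fix $\gamma\in(\rho^+,\delta)$. We will show that $c(\gamma,\rho)<\kappa$. By elementarity, this implies that $\kappa$ is tame.

\begin{claim}\label{dominate}
Let $a\in M$ be a set of at most $\rho$ regular cardinals in $(\rho,\gamma]$. Every $g\in\prod a$ is bounded pointwise by some $h\in M\cap\prod a$.
\end{claim}

\begin{proof}
Since $\rho^+\subseteq M$, we may assume that $\rho^+\notin a$. Let $N$ be the union of a $\rho$-chain with $a,g\in N$, and let $h:=\Ch_N\restr a$. Then $h\in\prod a$ and $h$ bounds $g$. We show that $h\in M$.

Let $\mathcal B$ be the $<^*$-least cofinal subfamily of $[a]^{\leq\omega}$ of size at most $\rho$. It is an element of both $M$ and $N$, hence a subset of both. For $b\in\mathcal B$ we have $h\restr b\in K(b,\rho)$. The set $K(b,\rho)$ belongs to $M$. By Lemma \ref{pcf} and (\ref{prod}), its size is at most $c(\gamma,\omega)<\kappa$. Therefore $h\restr b\in M$.

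Now view $h$ as a subset of $a\times\gamma$. For each countable $d\in M$ there is $b\in\mathcal B$ with $h\cap d=(h\restr b)\cap d$. So $h$ is $M$-approximated, and it is guessed by some $e\in M$. As $a\times\gamma\subseteq M$, we get $h=e\cap(a\times\gamma)\in M$.
\end{proof}

\begin{claim}
Every $x\in[\gamma]^{\leq\rho}$ is covered by an element of $M\cap[\gamma]^{\leq\rho}$.
\end{claim}

\begin{proof}
We define increasing sequences of elementary submodels $A_n\subseteq B_n$ of $\mathfrak A$, all of size $\rho$, with $A_n\in M$. Start with
$$A_0:=\Hull((\rho+1)\cup\{\gamma\}),\qquad B_0:=\Hull(A_0\cup x).$$
Given $A_n$ and $B_n$, let $a_n\in M$ be the set of regular cardinals in $A_n\cap(\rho,\gamma]$. By Claim \ref{dominate}, some $h_n\in M\cap\prod a_n$ bounds $\Ch_{B_n}\restr a_n$. Put
$$A_{n+1}:=\Hull(A_n\cup\ran(h_n)),\qquad B_{n+1}:=\Hull(B_n\cup A_{n+1}).$$

Let $A:=\bigcup_nA_n$ and $B:=\bigcup_nB_n$. Then $\gamma\in A\subseteq B$. For every regular $\lambda\leq\gamma$ in $A$, the set $A\cap\lambda$ is cofinal in $B\cap\lambda$: either $\lambda\leq\rho$ and $\lambda\subseteq A$, or $\lambda\in a_n$ for all large $n$. By the Comparison Lemma, $x\subseteq B\cap\gamma=A\cap\gamma$.

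By Claim \ref{countable}, there is a countable $b\in M$ that has all the sets $A_n\cap\gamma$ as elements. Then $\bigcup(b\cap[\gamma]^{\leq\rho})$ is the required cover.
\end{proof}

Hence $c(\gamma,\rho)\leq|M|<\kappa$, which completes the proof.
\end{proof}

\section{The Least Weakly Mahlo Cardinal}\label{forcing}

We now show that the conclusion of Theorem \ref{gmp} cannot be improved in the Mahlo hierarchy.

\begin{theorem}\label{optimal}
Assume {\rm GCH} and let $\kappa$ be supercompact. In a generic extension, $\kappa=2^{\aleph_0}$ is the least weakly Mahlo cardinal and $\GMP(\kappa)$ holds.
\end{theorem}

A pair of models $W\subseteq W'$ has the \emph{approximation property} if the following holds: whenever $x\in W'$ is a subset of an element of $W$, and $x\cap b\in W$ for all $b$ countable in $W$, then $x\in W$. We use two known facts.
\begin{enumerate}
\item[(a)] An extension by a Cohen real followed by a $\sigma$-closed forcing has the approximation property, and its countable subsets of the ground model are covered by countable sets of the ground model (Hamkins \cite{Hamkins}).
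\item[(b)] An extension by a forcing whose square is c.c.c.\ has the approximation property (see Unger \cite{Unger}).
\end{enumerate}
The covering in (a) shows that an extension as in (a) followed by one as in (b) still has the approximation property. So does every intermediate model.

Let $\mathbb A_\beta:=\Add(\omega,\beta)$. For a Mahlo cardinal $\alpha$, let $\dot{\mathbb C}_\alpha$ be an $\mathbb A_{\alpha+1}$-name for the poset of closed bounded subsets of $\alpha$ that contain no uncountable regular cardinal, ordered by end extension.

\begin{definition}
$(p,q)\in\mathbb M$ if, and only if:
\begin{enumerate}
\item $p\in\mathbb A_\kappa$;
\item $q$ is a function on a set of Mahlo cardinals below $\kappa$ that is bounded below every inaccessible cardinal $\leq\kappa$;
\item each $q(\alpha)$ is a nice $\mathbb A_{\alpha+1}$-name for an element of $\dot{\mathbb C}_\alpha$.
\end{enumerate}
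We let $(p,q)\leq(p',q')$ if $p\leq p'$, $\dom(q')\subseteq\dom(q)$, and $p\force q(\alpha)\leq q'(\alpha)$ for all $\alpha\in\dom(q')$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{optimal}]
Let $G\subseteq\mathbb M$ be generic, and let $\mathbb T$ be the suborder of conditions of the form $(\emptyset,q)$. By the usual mixing of names, as in Abraham \cite{Abraham}, $\mathbb M$ is a projection of $\mathbb A_\kappa\times\mathbb T$. The poset $\mathbb T$ is $\sigma$-closed. It is an Easton product over the Mahlo cardinals $\alpha<\kappa$, and its factor at $\alpha$ has size $\alpha$.

\begin{claim}
In $V[G]$, $\kappa=2^{\aleph_0}$ is weakly inaccessible and no smaller cardinal is weakly Mahlo.
\end{claim}

\begin{proof}
Since $\kappa$ is Mahlo, $\mathbb A_\kappa\times\mathbb T$ is $\kappa$-c.c. It has size $\kappa$, and $\mathbb M$ adds $\kappa$ reals. So $\kappa$ is regular and equals the continuum in $V[G]$.

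Let $\nu<\kappa$ be inaccessible and write $\mathbb T=\mathbb T_{\leq\nu}\times\mathbb T_{>\nu}$. The product $\mathbb A_\kappa\times\mathbb T_{\leq\nu}$ is $\nu^+$-c.c. The conditions of $\mathbb T_{>\nu}$ whose values are all forced to have maximum above $\nu$ form a dense set. This set is $\nu^+$-closed, because an ordinal above $\nu$ of cofinality at most $\nu$ is singular. By Easton's Lemma, $\nu^+$ is preserved. Hence $\kappa$ remains a limit cardinal.

If $\alpha<\kappa$ is weakly Mahlo in $V[G]$, then it is weakly Mahlo in $V$, so it is Mahlo in $V$ by GCH. But then $G$ adds a club in $\alpha$ with no uncountable regular cardinals, a contradiction.
\end{proof}

Fix a large regular $\Theta$ and let $\lambda:=|H(\Theta)|$. Take $j:V\to N$ with critical point $\kappa$, such that $j(\kappa)>\lambda$ and ${}^\lambda N\subseteq N$. Restriction to $\kappa$ is a projection from $j(\mathbb M)$ onto $\mathbb M$, and $j$ is the identity on $\mathbb M$. Let $G^*\subseteq j(\mathbb M)$ be a generic filter that projects to $G$, and lift $j$ to $j:V[G]\to N[G^*]$.

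\begin{claim}\label{approx}
The pair $N[G]\subseteq N[G^*]$ has the approximation property.
\end{claim}

\begin{proof}
Let $g\subseteq\mathbb A_{\kappa+1}$ be the generic filter induced by $G^*$, and let $r$ be its Cohen real at coordinate $\kappa$. Let $\mathbb T^*$ consist of all $q$ such that $(\emptyset,q)\in j(\mathbb M)$ and $\dom(q)\cap\kappa=\emptyset$. Order it in $N[g]$ by letting $q\leq q'$ if $(p,q)\leq(p,q')$ for some $p\in g$. Mixing names again, the quotient of $j(\mathbb M)$ over $N[G][r]$ is a projection of
$$\mathbb T^*\times\Add(\omega,j(\kappa)\setminus(\kappa+1)).$$
By (a) and (b), it is enough to show that $\mathbb T^*$ is $\sigma$-closed in $N[G][r]$. By Easton's Lemma, every $\omega$-sequence of elements of $N$ that lies in $N[G][r]$ already lies in $N[g]$.

So let $\dot q_n$, for $n<\omega$, be $\mathbb A_{\kappa+1}$-names, and let $p\in g$ force that they form a decreasing sequence. By the c.c.c., these names have only countably many possible values. The union $D$ of the domains of these values is a legitimate domain. Every $\alpha\in D$ is at least $\kappa$, so an $\mathbb A_{\alpha+1}$-generic filter evaluates all the $\dot q_n$.

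Let $q(\alpha)$ be a nice $\mathbb A_{\alpha+1}$-name for the closure of the union of the sets named by the $\dot q_n(\alpha)$, if this closure is a condition, and for $\emptyset$ otherwise. Below $p$ it is a condition, since the only possible new point has countable cofinality. Then $q$ is a lower bound for the sequence.
\end{proof}

Let $H:=H(\Theta)^{V[G]}$. By the closure of $N$ we have $H\in N[G]$ and $j\restr H\in N[G^*]$. The set $X:=j[H]$ is an elementary submodel of $j(H)$ of size less than $j(\kappa)$, and $X\cap j(\kappa)=\kappa$. It belongs to $j(C)$ for every club $C\subseteq[H]^{<\kappa}$ of $V[G]$.

We check that $X$ is a guessing model in $N[G^*]$. Let $z\in H$, let $x\subseteq j(z)$ be $X$-approximated, and put $x':=\{y\in z;\ j(y)\in x\}$. If $b\subseteq z$ is countable in $N[G]$, then $x\cap j(b)=j(d)$ for some $d\in H$, and $x'\cap b=d$. By Claim \ref{approx}, $x'\in N[G]$. Hence $x'\in H$, and $j(x')\in X$ guesses $x$.

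By elementarity, $\GMP(\kappa)$ holds in $V[G]$. By Theorem \ref{gmp}, $\kappa$ is weakly Mahlo there.
\end{proof}

\section{Conclusion}

For the guessing model property, the least weakly Mahlo cardinal is the exact lower limit among weakly inaccessible cardinals. By Theorem \ref{maintheorem} and the result of Boos, the same is true for the tree property among tame cardinals. In particular, by Remark \ref{examples}(2), no forcing over a strongly inaccessible cardinal $\kappa$ that covers small sets, as Mitchell's forcing does, can make $\kappa$ the first weakly inaccessible cardinal with the tree property holding there.

The case of the tree property at a cardinal that is not tame remains open. By Corollary \ref{wild}, a counterexample $\kappa$ must be a limit of singular cardinals $\mu$ such that $c(\mu,\rho)\geq\kappa$ for some $\rho<\mu$. We do not know whether a weakly inaccessible cardinal of this kind is consistent. If it is not, then the question recorded in \cite{GHK} has a negative answer in ZFC.

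\end{document}
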